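\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Neutralizing alternating sign matrices with one $-1$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lalonde found a bijection that sends an alternating sign matrix with one $-1$ to a neutral matrix and an integer, its electric charge. It preserves the parameters of Mills, Robbins and Rumsey and commutes with vertical reflection. We deduce his theorem from a single encoding lemma. The charge is one coordinate of the code, and the bijection sets that coordinate to zero.
\end{abstract}

\section{Alternating sign matrices and their free columns}

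An $n\times n$ matrix $A=(A_{tg})$ is an {\em alternating sign matrix} when the non-zero entries of each row and each column read $1,-1,1,\ldots,-1,1$ (possibly a single $1$). Mills, Robbins and Rumsey~\cite{MRR} attached three parameters to it:
\begin{itemize}
\item $r(A)$, the number of zeros that precede the $1$ of the top row;
\item $s(A)$, the number of $-1$'s;
\item $i(A)=\sum_{t<t',\,g>g'}A_{tg}A_{t'g'}$, the number of inversions.
\end{itemize}
Let $\mathcal{A}_{n,1}$ be the set of these matrices with $s(A)=1$.

Mills, Robbins and Rumsey conjectured that their parameters have the same joint distribution as three parameters on descending plane partitions. Lalonde~\cite{La1} settled the case $s=1$, and Behrend, Di Francesco and Zinn-Justin~\cite{BDZ} the general case. In~\cite{La2}, Lalonde made the last step of his argument bijective. The key result there, Theorem~3.1, states that a certain {\em neutralizing procedure} $\Lambda$ is a bijection and describes its effect on all the parameters. We know of no other proof of it. (Aval~\cite{Av} encodes $\mathcal{A}_{n,1}$ by permutations with a marked pattern $132$, in order to count it.)

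The proof in~\cite{La2} turns $A$ into a permutation matrix by four operations on sub-matrices, follows the parameters through these operations, determines the image, and then undoes the operations with modified data. We read a code directly from $A$ instead. Its coordinates range independently, apart from one condition $0\leq E\leq b$, and each parameter is given by a formula in them. The whole proof is in section~\ref{main}. Section~\ref{same} checks that our map is exactly Lalonde's, and sections~\ref{exch} and~\ref{mixed} derive the other theorems of~\cite{La2}.

The ingredients are classical: the inversion table, or Lehmer code, and the splitting of a permutation into two smaller ones and a word in two letters (see~\cite[Sections 1.3 and 1.7]{St}). Lalonde himself extends inversion tables to matrices that are already neutral~\cite[Section 5]{La2}. Our contribution is to encode {\em before} neutralizing, with separate tables on the two sides of the $-1$.

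\vspace{2ex}

Call a column {\em free after row $t$} if its first $t$ entries add up to $0$. (The other columns form a row of the monotone triangle of~\cite{MRR}.) Below row $t$, a free column adds up to $1$ and any other column to $0$. So $n-t$ columns are free, and summing the entries below row $t$ over a set of columns counts the free columns in that set. In particular, if $f_t(g)$ is the number of columns to the left of column $g$ that are free after row $t$, then
\begin{equation}\label{inv}
i(A)=\sum_{t,g}A_{tg}\,f_t(g).
\end{equation}

Let $\overline{A}$ be $A$ with the order of its columns reversed. When we add (\ref{inv}) for $A$ and for $\overline{A}$, a $1$ in row $t$ gets the weight $n-t$ and a $-1$ gets the weight $n-t-1$. Every row adds up to $1$, so we recover the relation of~\cite{MRR}:
\begin{equation}\label{refl}
i(A)+i(\overline{A})=\binom{n}{2}+s(A).
\end{equation}

\section{Lalonde's three parameters}

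The definitions in this section come from~\cite{La2}. Let $A\in\mathcal{A}_{n,1}$ have its $-1$ in row $m$ and column $j$.
\begin{itemize}
\item Row $m$ is the {\em closing row}. Its rightmost $1$, in column $q>j$, is the {\em closing $1$}.
\item The upper $1$ of column $j$ lies in the {\em opening row}, row $k<m$. The rows strictly between $k$ and $m$ are {\em enclosed}.
\item $A$ is {\em neutral} if $m=k+1$. Otherwise it is {\em positive} or {\em negative} according as the $1$ of row $m-1$ is to the right or to the left of column $j$.
\item The {\em leading $1$} is the highest $1$ below row $k$ and to the left of column $j$.
\end{itemize}
Suppose that $A$ is {\em non-negative}, that is, neutral or positive. Then:
\begin{itemize}
\item $\ell(A)$ is the sum of the entries below row $k$ and strictly between the column of the leading $1$ and column $j$;
\item $c(A)$ is the sum of the entries below row $m$ and strictly between columns $j$ and $q$;
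\item the {\em electric charge} $E(A)$ is the number of enclosed rows whose $1$ is to the right of column $j$;
\item the {\em magnetic charge} is $B(A)=c(A)-\ell(A)$, and $J(A)=c(A)+\ell(A)+E(A)+1$.
\end{itemize}
Reflection interchanges positive and negative matrices. On a neutral matrix the leading $1$ is in the closing row, so reflection interchanges $c$ and $\ell$. Hence the rules
\begin{equation}\label{sym}
E(\overline{A})=-E(A),\qquad B(\overline{A})=-B(A),\qquad J(\overline{A})=J(A)
\end{equation}
hold for neutral matrices. They serve to define $E$, $B$ and $J$ for negative ones.

\section{Neutralizing by resetting a coordinate}\label{main}

The first $k$ rows of $A$, down to the opening row, form its {\em head}. Fix a head $T$; it determines $j$. Let $x$ and $y$ be the numbers of zero columns of $T$ to the left and to the right of column $j$. The {\em left side} will consist of the columns $g<j$, and the {\em right side} of the columns $g\geq j$, including $j$ itself.

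Write the remaining rows from top to bottom. An ordinary row uses up one free column. The closing row uses up one on the left, while on the right it uses up column $q$ and frees column $j$. Thus {\em each row lowers the number of free columns by one on the side of its leftmost $1$, and leaves that number unchanged on the other side.}

Label each of these rows $\Ls$ or $\Rs$ according to the side of its leftmost $1$. The {\em rank} of a $1$ is the number of columns on its side, and to its left, that are free just before its row is written. For instance, the closing $1$ has rank $c(A)$.

\begin{dfn}{\bf (Code)}
Let $A$ be non-negative with head $T$. Write its word of labels as $u\Ls v$, where the displayed $\Ls$ is the closing row. Let $\lambda_1,\ldots,\lambda_x$ and $\rho_1,\ldots,\rho_y$ be the ranks of the leftmost $1$'s of the rows labelled $\Ls$ and $\Rs$ respectively, from top to bottom. The {\em code} of $A$ is $(\lambda,\rho,z,b,E)$, where
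$$z=uv,\qquad b=c(A)+E(A),\qquad E=E(A).$$
\end{dfn}

For a word $w$, let $\inv(w)$ count the pairs formed by an $\Rs$ and a later $\Ls$.

\begin{lem}\label{code}
The code is a bijection from the non-negative matrices with head $T$ onto the tuples in which $z$ is a word with $x-1$ letters $\Ls$ and $y$ letters $\Rs$, and
$$0\leq\lambda_t\leq x-t,\qquad 0\leq\rho_t\leq y-t,\qquad 0\leq E\leq b<y.$$
Moreover $c(A)=b-E$, $\ell(A)=x-1-\lambda_1$, and
$$i(A)=i_T+\sum_t\lambda_t+\sum_t\rho_t+\inv(z)+b+1,$$
where $i_T$ depends only on $T$.
\end{lem}

{\bf Proof.\,\,} The word $u$ lists the enclosed rows. Non-negativity says that $u$ is empty or ends with $\Rs$, and $E$ counts the $\Rs$'s of $u$. In other words, $u$ is the shortest prefix of $z$ with $E$ letters $\Rs$. Choosing $z$ and $E$ therefore amounts to choosing the labels and the position of the closing row.

Now fill in the rows. Whatever was chosen above it, the $t$-th row labelled $\Ls$ finds $x-t+1$ free columns on the left, and the $t$-th row labelled $\Rs$ finds $y-t+1$ on the right. The closing $1$, of rank $b-E$, finds $y-E$. This gives the stated ranges. Every choice in these ranges yields an alternating sign matrix, since the $1$'s go into free columns, the $-1$ goes into a column that is not free, and no free column remains at the end.

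The leading $1$ is the first one placed on the left. Of the other $x-1$ columns then free on that side, $\lambda_1$ are to its left and $\ell(A)$ to its right.

Finally, evaluate (\ref{inv}). The head contributes a constant $i_T$. The leftmost $1$ of a row labelled $\Ls$ contributes its rank. The $1$ of a row labelled $\Rs$ contributes its rank plus the number of free columns on the left side, which is the number of later $\Ls$'s. The $-1$ and the closing $1$ contribute $f_m(q)-f_m(j)=c(A)+1$. It remains to note that $\inv(u\Ls v)=\inv(z)+E$ and $E+c(A)=b$. \quad $\Box$

\begin{dfn}\label{Lam}{\bf (Neutralizing map)}
If $A$ is non-negative with code $(\lambda,\rho,z,b,E)$, put $\Lambda(A)=(N,E)$, where $N$ has the same head and the code $(\lambda,\rho,z,b,0)$. If $A$ is negative and $\Lambda(\overline{A})=(M,e)$, put $\Lambda(A)=(\overline{M},-e)$.
\end{dfn}

{\bf Example.\,\,} The matrices
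$$A=\begin{pmatrix}
0&0&1&0&0&0\\
1&0&0&0&0&0\\
0&0&0&0&1&0\\
0&1&-1&0&0&1\\
0&0&0&1&0&0\\
0&0&1&0&0&0
\end{pmatrix},\qquad
N=\begin{pmatrix}
0&0&1&0&0&0\\
1&0&-1&0&0&1\\
0&1&0&0&0&0\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
0&0&1&0&0&0
\end{pmatrix}$$
have the same one-row head. Both have $\lambda=(0,0)$, $\rho=(1,1,0)$, $z=\Ls\Rs\Rs\Rs$ and $b=2$, hence $7$ inversions. Their charges are $1$ and $0$, so $\Lambda(A)=(N,1)$.

\begin{thm}\label{key}
{\rm (Lalonde \cite[Theorem 3.1]{La2})} The map $\Lambda$ is a bijection from $\mathcal{A}_{n,1}$ onto
$$\mathcal{N}_{n,1}=\{(N,E)\mid N\in\mathcal{A}_{n,1}\mbox{ neutral},\ E\in\mathbb{Z},\ -\ell(N)\leq E\leq c(N)\}.$$
If $\Lambda(A)=(N,E)$, then:
\begin{enumerate}
\item $N=A$ if and only if $A$ is neutral;
\item $\Lambda(\overline{A})=(\overline{N},-E)$;
\item $A$ and $N$ have the same opening row and the same head, so $r(N)=r(A)$;
\item $i(N)=i(A)$, \ $E=E(A)$, \ $B(N)=B(A)+E(A)$ \ and \ $J(N)=J(A)$.
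\end{enumerate}
\end{thm}

{\bf Proof.\,\,} The neutral matrices are those whose code ends with $0$, and for them $b=c(N)$. In lemma~\ref{code} the only condition on $E$ is $0\leq E\leq b$. So $\Lambda$ maps the non-negative matrices bijectively onto the pairs with $0\leq E\leq c(N)$. By reflection, it maps the negative ones bijectively onto the pairs with $-\ell(N)\leq E<0$. A neutral $A$ goes to $(A,0)$, which together with the definition gives statements 1 and 2.

For non-negative $A$, statement 3 holds by definition. The formulae of the lemma give $i(N)=i(A)$, $\ell(N)=\ell(A)$ and $c(N)=c(A)+E$, whence statement 4. For negative $A$, apply this to $\overline{A}$ and use (\ref{refl}) and (\ref{sym}). \quad $\Box$

\section{Recovering the discharging procedure}\label{same}

We now compare definition~\ref{Lam} with the original one. Both treat negative matrices by reflection, so let $A$ be non-negative. Lalonde forms a matrix $\delta(A)$ in four steps.
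\begin{enumerate}
\item The $-1$ and the closing $1$ become $0$.
\item In the block with rows $m+1,\ldots,n$ and columns $j,\ldots,q$, each non-zero column moves to the place of the next non-zero one, the last going to column $q$.
\item In the block with rows $k,\ldots,m$ and columns $1,\ldots,j-1$, each non-zero row moves to the place of the previous non-zero one, the first going to row $k$.
\item The $1$'s of this last block, and the $1$'s on the right side of the enclosed rows, move down one row.
\end{enumerate}
He sets $\Delta(A)=(k,\delta(A),c(A),E(A))$ and defines $N$ by
\begin{equation}\label{old}
\Delta(N)=(k,\delta(A),c(A)+E(A),0).
\end{equation}

\begin{lem}
The map $\Delta$ is injective, and the matrix $N$ of definition~\ref{Lam} satisfies {\rm (\ref{old})}.
\end{lem}

{\bf Proof.\,\,} Labels and ranks also make sense for a permutation matrix that begins with $T$, and they determine it. We show that $\delta(A)$ is the one with word $\Ls z$ and ranks $\lambda,\rho$.

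Let $F$ be the set of columns on the right that are free just before row $m$. Below that row, the $1$'s on the right occupy $(F\setminus\{q\})\cup\{j\}$, and step 2 moves them onto $F$ in the same order. So steps 1 and 2 give the permutation matrix with word $u\Ls v$ and ranks $\lambda,\rho$. Steps 3 and 4 turn $u\Ls$ into $\Ls u$. They keep every $1$ in its column and keep the top-to-bottom order on each side, so the ranks do not change.

Thus $\Delta(A)$ determines the head and the code of $A$, and $\delta(A)$ does not depend on $E$. Both assertions follow. \quad $\Box$

\section{Exchanging the two charges}\label{exch}

This section and the next are not needed for theorem~\ref{key}. They follow the arguments of~\cite[Sections 4--6]{La2} and are included for completeness.

\begin{cor}
There is an involution $A\mapsto A'$ of $\mathcal{A}_{n,1}$ that interchanges $E$ and $B$, preserves the head, $i$ and $J$, and commutes with reflection.
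\end{cor}

{\bf Proof.\,\,} The map $E\mapsto B(N)-E$ reverses the interval $[-\ell(N),c(N)]$. For $\Lambda(A)=(N,E)$, put $A'=\Lambda^{-1}(N,B(N)-E)$. Everything follows from statements 2--4 of theorem~\ref{key} and from $B(\overline{N})=-B(N)$. \quad $\Box$

\section{Passing to mixed configurations}\label{mixed}

Consider the grid of points $(g,t)$ with $0\leq g<t\leq n$, and call $t$ the {\em level}. A {\em mixed path} has a Left part with steps $\mathsf{E}=(1,0)$ and $\mathsf{S}=(0,-1)$, followed by a Right part with steps $\mathsf{F}=(1,0)$ and $\mathsf{N}=(1,1)$. The two parts share a vertex, the {\em junction}. A {\em mixed configuration} consists of $n$ such paths in the grid, joining the points $(0,t)$ to the points $(t-1,t)$ in some order, with disjoint Left parts and disjoint Right parts.

Let $\mathcal{M}_{n,1}$ be the set of configurations with one $\mathsf{N}$-step. Such an $\Omega$ has one $\mathsf{S}$-step as well. Its {\em dual} $\overline{\Omega}$ is specified by applying the symmetry $(g,t)\mapsto(t-1-g,t)$ to the junctions and to the upper ends of these two steps.

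\begin{dfn}
For $(N,E)\in\mathcal{N}_{n,1}$ with opening row $k$, put $h=n+1-k$, $b=c(N)$ and $\beta=E+\ell(N)$. Let $a_t$ count the free columns to the left of the leftmost $1$ in row $n+1-t$ of $N$. Then $\Phi(N,E)$ consists of the following paths, $\omega_t$ starting at $(0,t)$:
\begin{align*}
\omega_t&=\mathsf{E}^{a_t}\mathsf{F}^{t-1-a_t}\qquad(t\neq h-1,h),\\
\omega_{h-1}&=\mathsf{E}^{a_{h-1}}\mathsf{F}^{\beta}\,\mathsf{N}\,\mathsf{F}^{h-2-a_{h-1}-\beta},\\
\omega_h&=\mathsf{E}^{a_h}\,\mathsf{S}\,\mathsf{E}^{b}\mathsf{F}^{h-2-a_h-b}.
\end{align*}
\end{dfn}

\begin{thm}
The map $\Phi$ is a bijection from $\mathcal{N}_{n,1}$ onto $\mathcal{M}_{n,1}$. If $\Omega=\Phi(\Lambda(A))$, then:
\begin{enumerate}
\item $r(A)$ counts the $\mathsf{E}$-steps at level $n$, and $i(A)$ counts all the $\mathsf{E}$-steps and $\mathsf{N}$-steps;
\item $E(A)$ is the signed distance from the upper end of the $\mathsf{S}$-step to that of the $\mathsf{N}$-step, $J(A)$ is the distance between the junctions at level $h-1$, and $B(A)=b-\beta$;
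\item $\Phi(\Lambda(\overline{A}))=\overline{\Omega}$.
\end{enumerate}
\end{thm}

{\bf Proof.\,\,} In the notation of section~\ref{main} for $N$, we have $a_h=x$, $a_{h-1}=x-1-\ell(N)$ and $y=h-1-x$. Filling in $N$ row by row shows that the pairs $(N,E)$ correspond bijectively to the choices of $h\in\{2,\ldots,n\}$ and of non-negative integers $a_t,b,\beta$ with
\begin{equation}\label{ineq}
a_t<t,\qquad a_{h-1}<a_h,\qquad a_{h-1}+\beta<a_h+b\leq h-2.
\end{equation}

In an element of $\mathcal{M}_{n,1}$, the $\mathsf{S}$-step and the $\mathsf{N}$-step lie on different paths. Otherwise the junction of their path would lie on a horizontal path, and two Left parts or two Right parts would meet. The two paths therefore exchange adjacent levels, and the configuration has the form displayed above. Two parts of the same kind can meet only at level $h-1$. There the Left parts cover $[0,a_{h-1}]$ and $[a_h,a_h+b]$, and the Right parts cover $[a_{h-1},a_{h-1}+\beta]$ and $[a_h+b,h-2]$. So staying in the grid and being disjoint amount to (\ref{ineq}), and $\Phi$ is a bijection.

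We have $r(N)=a_n$, and $i(N)=\sum_ta_t+b+1$ by (\ref{inv}). The upper ends of the two steps are $(x,h)$ and $(x+E,h)$. The junctions are
$$(x-1-\ell(N),h-1),\qquad (x+c(N),h-1),\qquad (a_t,t)\ \mbox{ for }t\neq h-1,h.$$
With theorem~\ref{key}, this gives statements 1 and 2. Passing to $\Lambda(\overline{A})=(\overline{N},-E)$ interchanges $c$ and $\ell$, negates $E$, and replaces $a_t$ by $t-1-a_t$ for $t\neq h-1$. In particular $x$ becomes $h-1-x$. This reflects all the listed points, which is statement 3. \quad $\Box$

\end{document}
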